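\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The size of testing sets for frequency hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent The smallest set of cells that determines every $n$-dimensional frequency hypercube of order $q\ge4$ is shown to have size $(q/2)^{n+o(n)}$. For binary perfect codes of large length $n$, a set of $2^{0.86n}$ words is shown to suffice.
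\end{abstract}

\section{Introduction}

A \emph{line} in $[q]^n=\{1,\ldots,q\}^n$ consists of $q$ cells that agree in all coordinates but one. Let $\lambda=(\lambda_1,\ldots,\lambda_m)$ be positive integers with sum $q$, where $m\ge2$. A function $f\colon[q]^n\to[m]$ is a \emph{frequency hypercube} of type $\lambda$ if it takes the value $i$ exactly $\lambda_i$ times on each line. The type $(1,\ldots,1)$ gives Latin hypercubes. A set $R$ is a \emph{testing set} for a family of functions if, for all $f,g$ in the family,
\[
    f|_R=g|_R\quad\Longrightarrow\quad f=g .
\]

The last entry of a line is forced by the others, so $[q-1]^n$ is a testing set for frequency hypercubes. Shi, Wang, Li and Krotov \cite{SWLK} asked for the minimum size of a testing set when $q\ge4$, and for the type $(2,2)$ they improved $3^n$ to $O(25^{n/3})$. Krotov and Potapov \cite{KP} obtained $O\bigl(((q-1)^3-1)^{n/3}\bigr)$ for every type. Both bounds come from Cartesian powers of a three-dimensional example. For Latin hypercubes, Potapov and Krotov \cite{PK} also found a set of $(q-2)^n$ cells which leaves relatively few possibilities, although it need not determine the hypercube.

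We find the exponential growth rate of the minimum, for all orders $q\ge4$ and all types. Write $\tau_n(\lambda)$ for the size of a smallest testing set for the frequency hypercubes of type $\lambda$ on $[q]^n$.

\begin{theorem}\label{thm:main}
For every fixed $q\ge4$ and every type $\lambda$,
\[
    (q/2)^n\le\tau_n(\lambda)\le(q/2)^n\,e^{O(n^{2/3}\log n)} .
\]
With probability tending to $1$, a random set of cells of suitable density $2^{-n}e^{O(n^{2/3}\log n)}$ is a testing set for all types at once.
\end{theorem}

Krotov and Potapov \cite{KP} also construct testing sets for \emph{$k$-frequency hypercubes}. These are the functions that take the value $i$ exactly $\lambda_i$ times on each $k$-dimensional face, where now $\sum_i\lambda_i=q^k$. They are the $q$-ary form of correlation-immune functions of order $n-k$. Our upper bound extends to them, even when $k$ grows.

\begin{theorem}\label{thm:faces}
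Fix $q\ge2$ and let $1\le k=o(n)$. There is a set of at most $(q/2)^ne^{o(n)}$ cells that is a testing set for the $k$-frequency hypercubes on $[q]^n$ of every type.
\end{theorem}

For $q\ge4$ this is sharp, since a frequency hypercube of type $\lambda$ is a $k$-frequency hypercube of type $q^{k-1}\lambda$.

Part of the argument also applies to \emph{perfect codes}, the sets $C\subseteq\{0,1\}^n$ whose Hamming balls of radius $1$ partition the cube. We identify such a code with its indicator function. Avgustinovich \cite{Avg} proved that the middle layers of the cube form a testing set, of size of order $2^n/\sqrt n$; see also \cite{AV}. We know of no earlier testing set that is exponentially smaller. Here we obtain one, but we do not determine the exponent.

\begin{theorem}\label{thm:codes}
For all large $n$ of the form $2^u-1$, the smallest testing set for the perfect codes of length $n$ has size between $2^{(n-1)/2}$ and $2^{0.86n}$.
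\end{theorem}

For the upper bounds we show that the difference of two objects can be guessed cell by cell, in a random lexicographic order, with exponentially few mistakes per nonzero entry. Exposure in a random order is familiar from the counting arguments of Radhakrishnan \cite{Rad} and of Linial and Luria \cite{LL}. The way we turn a sparse graph of conflicts into a guessing rule follows the one-inclusion graph method of Haussler, Littlestone and Warmuth \cite{HLW}. The main new step is Lemma~\ref{lem:sparse}, which bounds the number of conflicts by means of a determinant.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Lower bound}

We use the standard switching of a subcube of order two, as in \cite{KPS}. By Ryser's theorem \cite{Ryser}, a Latin square of order $2$ extends to a Latin square of order $q$ whenever $q\ge4$. So there is a quasigroup operation $*$ on $[q]$ under which $\{1,2\}$ is closed, and
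\[
    L(x)=(\cdots((x_1*x_2)*x_3)\cdots)*x_n
\]
is a Latin hypercube. Every line that meets $\{1,2\}^n$ meets it in two cells, and these carry the symbols $1$ and $2$. Exchanging the two symbols on $\{1,2\}^n$ therefore gives another Latin hypercube $L'$.

Choose $\psi\colon[q]\to[m]$ with $|\psi^{-1}(i)|=\lambda_i$ for all $i$ and $\psi(1)\ne\psi(2)$. Then $\psi\circ L$ and $\psi\circ L'$ have type $\lambda$ and differ exactly on $\{1,2\}^n$. Permuting the values of each coordinate, we see that a testing set meets every box $A_1\times\cdots\times A_n$ with $|A_j|=2$ for all $j$. A given cell lies in a fraction $(2/q)^n$ of these boxes, so $\tau_n(\lambda)\ge(q/2)^n$.

\subsection{Upper bound}

For $q\ge2$ and an integer $B\ge1$, let $\cH(n,B)$ be the family of all functions
\[
    h\colon[q]^n\to\{-B,\ldots,B\}
\]
whose sum on every line is zero. If $f\ne g$ are frequency hypercubes of the same type, then for some $i$ the function $\mathbf 1_{f=i}-\mathbf 1_{g=i}$ is a nonzero member of $\cH(n,1)$, and $f\ne g$ throughout its support. It is thus enough to meet the support of every nonzero member of $\cH(n,1)$. We allow a general $B$ because it is needed for Theorem~\ref{thm:faces}.

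A \emph{guessing rule} on a finite set $V$ consists of a linear order on $V$ and, for each $x\in V$, a guess for $h(x)$ that depends only on the values of $h$ before $x$. We require the guess to be $0$ whenever all of these values are $0$.

\begin{lemma}\label{lem:sample}
Let $\cH$ be a family of functions $V\to\{-B,\ldots,B\}$ and let $\Omega$ be a finite nonempty collection of guessing rules. Suppose that, on each $h\in\cH$, a uniformly random rule from $\Omega$ makes at most $\varepsilon|\supp h|$ mistakes in expectation, where $\varepsilon>0$. Put $Z=|\Omega||V|(2B+1)$, and let $R$ contain each point of $V$ independently with probability $p=\min\{1,2\varepsilon\ln Z\}$. Then, with probability at least $1-2/Z$, the set $R$ meets the support of every nonzero $h\in\cH$. If $Z>4$, some set of at most $4\varepsilon|V|\ln Z$ points has this property.
\end{lemma}

\begin{proof}
We may assume $p<1$. For a nonzero $h\in\cH$, let $\ell(h)$ be the smallest number of mistakes that a rule from $\Omega$ makes on $h$. Every rule is wrong at the first nonzero entry, so
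\[
    1\le\ell(h)\le\varepsilon|\supp h| .
\]
The function $h$ can be recovered from a rule together with the positions of its mistakes and the correct values there. Hence at most $|\Omega|\bigl(|V|(2B+1)\bigr)^\ell\le Z^\ell$ functions have $\ell(h)=\ell$. The set $R$ misses the support of each of them with probability at most $e^{-p\ell/\varepsilon}=Z^{-2\ell}$. The total probability of failure is at most $\sum_{\ell\ge1}Z^{-\ell}\le2/Z$. The last assertion follows because $|R|\le2p|V|$ with probability at least $1/2$.
\end{proof}

Our rules are indexed by sign vectors $s\in\{\pm1\}^n$. For distinct $x,y\in[q]^n$, let $j$ be the first index with $x_j\ne y_j$, and declare
\[
    y<_sx\quad\Longleftrightarrow\quad s_j(x_j-y_j)>0 .
\]
This is the lexicographic order in which coordinate $j$ runs upwards or downwards according to $s_j$. Set $P_s(x)=\{y:y<_sx\}$.

Fix a cell $x$. For $J\subseteq[n]$, put $s_J=\prod_{j\in J}s_j$ and
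\[
    \Lambda_J(h)=\sum_{y:\ y_i=x_i\text{ for all }i\notin J}h(y)\prod_{j\in J}\sgn(x_j-y_j).
\]
These linear functionals do not depend on $s$. Nevertheless, they recover $s$ from any function whose first nonzero entry is at $x$.

\begin{observation}\label{obs:signs}
If $h$ has zero line sums and vanishes on $P_s(x)$, then $\Lambda_J(h)=s_J\,h(x)$ for every $J\subseteq[n]$.
\end{observation}

\begin{proof}
For $J=\emptyset$ this is the definition. Otherwise let $j=\min J$, and split the sum defining $\Lambda_J(h)$ into lines in direction $j$. The cells of such a line agree with $x$ in all coordinates before $j$. Those with $\sgn(x_j-y_j)=s_j$ therefore lie in $P_s(x)$, and $h$ vanishes on them. Let $z$ be the cell of the line with $z_j=x_j$. As the line sum is zero, the values of $h$ on the cells with $\sgn(x_j-y_j)=-s_j$ add up to $-h(z)$. Thus the sum of $h(y)\sgn(x_j-y_j)$ over the line equals $s_jh(z)$. This gives $\Lambda_J(h)=s_j\Lambda_{J\setminus\{j\}}(h)$, and we conclude by induction.
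\end{proof}

Say that $g$ and $h$ \emph{conflict in the order $s$} if they agree on $P_s(x)$ and $g(x)\ne h(x)$. For $h\in\cG\subseteq\cH(n,B)$, let $S_\cG(h)$ be the set of those $s$ in which $h$ conflicts with some member of $\cG$. Define
\[
    r=\lceil\ln B\rceil+2,\qquad
    D=\bigl\lfloor(eq)^{4/3}n^{2/3}r^{1/3}\bigr\rfloor+1,\qquad
    \Delta=\sum_{i<D}\binom ni .
\]

\begin{lemma}\label{lem:sparse}
Every nonempty $\cG\subseteq\cH(n,B)$ contains a function $h$ with $|S_\cG(h)|\le\Delta$.
\end{lemma}

\begin{proof}
Suppose that $|S_\cG(h)|>\Delta$ for all $h\in\cG$. We will walk from conflict to conflict inside $\cG$, always choosing an order unlike the previous ones, until one of the functionals $\Lambda_J$ becomes too large.

Since $\Delta<2^n$, we have $D\le n$. Then $D^3>(eq)^4n^2r\ge D^2r$, so $r<D$. Put
\[
    T=\binom Dr,\qquad \phi(s)=(s_J)_{J\subseteq[n],\,|J|=r}\in\R^{\binom nr}.
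\]
We first claim that for every $h\in\cG$ and every linear subspace $W$ of $\R^{\binom nr}$ there is an $s\in S_\cG(h)$ with
\begin{equation}\label{eq:far}
    \dist(\phi(s),W)^2\ge T-\dim W .
\end{equation}
By the Sauer--Shelah lemma \cite{Sauer,Shelah}, a subset of $\{\pm1\}^n$ with more than $\sum_{i<D}\binom ni$ elements takes all $2^D$ sign patterns on some set $I$ of $D$ coordinates. Apply this to $S_\cG(h)$, select one vector for each pattern, and let $s$ be uniform among the selected vectors. Let $\pi$ be the projection onto the $T$ coordinates indexed by the sets $J\subseteq I$. The random variables $s_J$ with $J\subseteq I$ are orthonormal, so $\pi\phi(s)$ has the identity as its matrix of second moments. Consequently
\[
    \mathbb E\,\dist(\phi(s),W)^2\ge\mathbb E\,\dist(\pi\phi(s),\pi W)^2=T-\dim\pi W\ge T-\dim W,
\]
which proves the claim.

Start from any $h_0\in\cG$. For $t=1,\ldots,T$, use \eqref{eq:far} to choose $s^t\in S_\cG(h_{t-1})$ such that $\phi(s^t)$ has squared distance at least $T-t+1$ from the span of $\phi(s^1),\ldots,\phi(s^{t-1})$. Then choose $h_t\in\cG$ that conflicts with $h_{t-1}$ in the order $s^t$. Let $\Phi$ be the matrix with columns $\phi(s^1),\ldots,\phi(s^T)$. A Gram determinant is the product of the successive squared distances, so
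\begin{equation}\label{eq:gram}
    \det(\Phi^{\top}\Phi)\ge T! .
\end{equation}

Let $C$ be the diagonal matrix whose entries are the nonzero integers $c_t=h_t(x)-h_{t-1}(x)$, and consider the symmetric matrix $M=\Phi C\Phi^{\top}$. Applying Observation~\ref{obs:signs} to each difference $h_t-h_{t-1}$, we find that the entries of $M$ telescope:
\[
    M_{J,J'}=\sum_{t=1}^Tc_t\,s^t_{J\triangle J'}
    =\sum_{t=1}^T\Lambda_{J\triangle J'}(h_t-h_{t-1})
    =\Lambda_{J\triangle J'}(h_T-h_0).
\]
The last expression has at most $q^{2r}$ terms, each of absolute value at most $2B$. Hence
\begin{equation}\label{eq:small}
    \sum_{J,J'}M_{J,J'}^2\le4B^2q^{4r}\binom nr^2 .
\end{equation}

On the other hand, the nonzero eigenvalues of $M$, with multiplicity, are those of the invertible $T\times T$ matrix $C\Phi^{\top}\Phi$. By \eqref{eq:gram}, their product has absolute value at least $T!\ge(T/e)^T$. The left side of \eqref{eq:small} is the sum of their squares, so the inequality of arithmetic and geometric means gives
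\begin{equation}\label{eq:large}
    \sum_{J,J'}M_{J,J'}^2\ge T\,(T!)^{2/T}\ge T^3/e^2 .
\end{equation}
Our choice of parameters ensures that $D^3>(eq)^4n^2r$ and $e^{2r}\ge4e^2B^2$. Therefore
\[
    T^3\ge\Bigl(\frac Dr\Bigr)^{3r}>\Bigl(\frac{en}r\Bigr)^{2r}e^{2r}q^{4r}\ge4e^2B^2q^{4r}\binom nr^2,
\]
and \eqref{eq:large} contradicts \eqref{eq:small}.
\end{proof}

Lemma~\ref{lem:sample} requires the number of mistakes to be proportional to the support, so we must also avoid mistakes far from the support. Call $h\in\cH(n,B)$ \emph{quiet at $x$} if it vanishes on all $n$ lines through $x$.

Arrange $\cH(n,B)$ in a list, depending on $x$, as follows. Apply Lemma~\ref{lem:sparse} to the family of functions that are not quiet at $x$, put the resulting function first, remove it, and repeat. When that family is exhausted, append the quiet functions in any order. The list has two properties.
\begin{enumerate}
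\item[(a)] A quiet function never conflicts with a later function, since both vanish at $x$.
\item[(b)] Any other function $h$ conflicts with later functions in at most $\Delta+1$ orders.
\end{enumerate}
To check (b), note that by construction the later functions that are not quiet account for at most $\Delta$ orders. If $h$ conflicts with a quiet function $g$ in the order $s$, then $h(x)\ne0$, and Observation~\ref{obs:signs} gives
\[
    \Lambda_{\{j\}}(h)=\Lambda_{\{j\}}(h-g)=s_j\,h(x)\qquad\text{for all }j\in[n].
\]
So $s$ is determined by $h$, and the quiet functions account for at most one more order.

Fix such a list for every cell. The rule indexed by $s$ reads the cells in the order $<_s$. At the cell $x$ it guesses $g(x)$, where $g$ is the last function in the list for $x$ that agrees with the values seen on $P_s(x)$. If there is no such function, it guesses $0$. When only zeros have been seen, the zero function agrees with them, so $g$ is quiet and the guess is $0$, as required.

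If this rule makes a mistake on $h\in\cH(n,B)$ at $x$, then $h$ conflicts in the order $s$ with a later function in the list for $x$. By (a) and (b), for a uniformly random $s$ this has probability zero when $h$ is quiet at $x$, and at most $(\Delta+1)2^{-n}$ otherwise. There are at most
\[
    \bigl(1+n(q-1)\bigr)|\supp h|\le qn\,|\supp h|
\]
cells at which $h$ is not quiet. Thus Lemma~\ref{lem:sample} applies with
\[
    \varepsilon=qn(\Delta+1)2^{-n},\qquad Z=(2q)^n(2B+1).
\]
In particular, some set of at most
\begin{equation}\label{eq:size}
    4qn(\Delta+1)\ln Z\cdot(q/2)^n
\end{equation}
cells meets the support of every nonzero member of $\cH(n,B)$.

For $B=1$ we have $D=O(n^{2/3})$, and so $\Delta=e^{O(n^{2/3}\log n)}$. Now \eqref{eq:size} gives the upper bound in Theorem~\ref{thm:main}, and the first assertion of Lemma~\ref{lem:sample} gives the statement about random sets. \qed

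\begin{remark}
Some bound on the entries is essential. The integer functions with zero line sums form a lattice of rank $(q-1)^n$, so no set of fewer than $(q-1)^n$ cells meets the supports of all its nonzero members. By \eqref{eq:size}, the number of cells needed drops to $(q/2)^ne^{o(n)}$ as soon as the entries are bounded by $e^{o(n)}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:faces}}

As before, it suffices to meet the support of every nonzero $h\colon[q]^n\to\{-1,0,1\}$ whose sum on each $k$-dimensional face is zero. For $I\subseteq[n]$, let $h_I$ be the function on $[q]^{[n]\setminus I}$ obtained by summing $h$ over the coordinates in $I$. Then $h_\emptyset\ne0$, whereas $h_I=0$ for $|I|\ge k$. Choose $I$ maximal under inclusion with $h_I\ne0$. The line sums of $h_I$ are values of the functions $h_{I\cup\{j\}}$, so they vanish. Hence $h_I$ is a nonzero member of $\cH(n-|I|,q^k)$.

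For each $I$ with $|I|<k$, let $R_I\subseteq[q]^{[n]\setminus I}$ be the set provided by \eqref{eq:size} with $B=q^k$. Since $k=o(n)$, we have $r=o(n)$, $D=o(n)$ and $\Delta=e^{o(n)}$, uniformly in $I$. If $R_I$ meets the support of $h_I$, then $R_I\times[q]^I$ meets the support of $h$. The union of the sets $R_I\times[q]^I$ is therefore a testing set, and its size is at most
\[
    \sum_{i<k}\binom ni\,q^i\,(q/2)^{n-i}e^{o(n)}=(q/2)^ne^{o(n)} .\qquad\qed
\]

\section{Proof of Theorem~\ref{thm:codes}}

\subsection{Lower bound}

Let $C_0$ be a perfect code of length $(n-1)/2$. Vasil'ev \cite{Vas} showed that, for every $\mu\colon C_0\to\mathbb F_2$, the set
\[
    \Bigl\{\Bigl(y,\ y+v,\ \mu(v)+\sum_iy_i\Bigr):y\in\mathbb F_2^{(n-1)/2},\ v\in C_0\Bigr\}
\]
is a perfect code of length $n$. Changing one value of $\mu$ produces two perfect codes whose symmetric difference has $2^{(n+1)/2}$ words. A testing set meets every translate of this difference, so it has at least $2^{(n-1)/2}$ words.

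\subsection{Upper bound}

Put $N=n+1$. By appending a parity bit, identify $\{0,1\}^n$ with the set $V$ of words of even weight in $\{0,1\}^N$. A perfect code becomes a subset of $V$ that contains exactly one neighbour of each word of odd weight. Let $h=\mathbf 1_C-\mathbf 1_{C'}$ for two such codes. Each word of odd weight then has either no neighbour in $\supp h$ or exactly two, one of each sign.

For $x\in V$, let $x^{ij}$ be $x$ with coordinates $i$ and $j$ flipped, and define two graphs on $[N]$ by
\[
    E^{\sigma}=\bigl\{\{i,j\}:h(x^{ij})=\sigma\bigr\},\qquad\sigma=\pm1 .
\]
Consider the $N$ neighbours of $x$. They show that if $h(x)=\sigma\ne0$, then $E^\sigma$ is empty and $E^{-\sigma}$ is a perfect matching. If $h(x)=0$, they show that $E^{1}$ and $E^{-1}$ are matchings that cover the same vertices.

Take a uniformly random $s\in\{\pm1\}^N$ and restrict the order $<_s$ to $V$. Call an edge $\{i,j\}$ \emph{early} if $x^{ij}<_sx$. For a given $x$, this event has probability $1/2$ and depends only on $s_{\min\{i,j\}}$. In particular, the edges of a matching are early independently of one another.

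Put $a=0.094N$. At the word $x$, the rule guesses $\sigma\in\{\pm1\}$ if $E^\sigma$ has no early edge and $E^{-\sigma}$ has at least $a$ early edges. If this holds for neither sign, it guesses $0$. The guess uses only values before $x$, and it is $0$ when these all vanish.

If $h(x)\ne0$, a mistake requires fewer than $a$ of the $N/2$ edges of a perfect matching to be early. The binary entropy function satisfies $H(0.188)<0.7$, so this has probability at most
\[
    2^{-(1-H(0.188))N/2}\le2^{-0.15N}.
\]

If $h(x)=0$, let $b=|E^1|=|E^{-1}|$ and fix $\sigma$. With probability $2^{-b}$, no edge of $E^\sigma$ is early. Conditionally on this, each edge of $E^{-\sigma}$ is either certain not to be early or is early with probability $1/2$, independently of the others. The number $X$ of early edges of $E^{-\sigma}$ therefore has conditional exponential moment $\mathbb E\,3^X\le2^b$. By Markov's inequality, the rule guesses $\sigma$ with probability at most
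\[
    2^{-b}\cdot2^b\,3^{-a}=3^{-a}\le2^{-0.148N}.
\]

Mistakes can occur only within distance $2$ of $\supp h$, and so at no more than $N^2|\supp h|$ words. Hence Lemma~\ref{lem:sample} applies with $\varepsilon=2N^22^{-0.148N}$ and $Z=3\cdot2^{N+n}$. It yields a testing set of size $O(n^32^{0.852n})$, which is less than $2^{0.86n}$ for large $n$. \qed

\section{Concluding remarks}

The testing sets in Theorem~\ref{thm:main} are random, but product sets come close. Suppose that $R$ and $R'$ meet all nonempty supports in $\cH(n,1)$ and $\cH(n',1)$, respectively. Restricting first to one block of coordinates and then to the other shows that $R\times R'$ does the same for $\cH(n+n',1)$. This is the product argument used in \cite{SWLK,KP}. Hence, for every $\delta>0$, the Cartesian powers of a single finite set give testing sets of size $O((q/2+\delta)^n)$.

Several problems remain open.

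\begin{question}
Is $\tau_n(\lambda)\le n^{O(1)}(q/2)^n$? A random set of density $O(n2^{-n})$ already meets all the boxes used in the lower bound.
\end{question}

\begin{conjecture}
The perfect codes of length $n$ have a testing set of size $2^{n/2+o(n)}$.
\end{conjecture}

\begin{question}
Let $U\subseteq\R^q$ be a subspace in which every nonzero vector has at least $d$ nonzero entries, and fix $B$. Is there a set of $(q/d)^ne^{o(n)}$ cells that meets the support of every nonzero function $[q]^n\to\{-B,\ldots,B\}$ all of whose lines lie in $U$? The bound \eqref{eq:size} answers this when $U$ is the hyperplane of vectors with zero sum, where $d=2$.
\end{question}

\end{document}
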